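\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand\R{\mathbb R}
\newcommand\ep{\varepsilon}
\newcommand\cL{\mathcal L}
\newcommand\cG{\mathcal G}
\newcommand\cW{\mathcal W}
\newcommand\cO{\mathcal O}
\numberwithin{equation}{section}

\title{Pulsating traveling waves in hybrid reaction-diffusion epidemic models: families of arbitrary dimension and the sharp threshold for uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a system of two competing and mutating pathogen types in a one-dimensional periodic medium. Griette and Matano proved that pulsating traveling waves exist exactly for the speeds $c\geq c^*_R$, and left open whether each speed carries only one wave up to time shifts.

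We show that it need not. For any $N$ and $\Lambda>1$ there is an open set of coefficients for which, at every speed in $[c^*_R,\Lambda c^*_R]$, the waves modulo time shifts form a set of dimension at least $N$. This holds even among waves with the same limit behind the front. We also find the exact range of speeds in which uniqueness is guaranteed. For unit diffusion, symmetric mutation and growth rates at most $1$, the wave is unique whenever $c\geq2$, while every speed $c\in(0,2)$ carries two distinct waves of some such system.
\end{abstract}

\section{Introduction}

This paper deals with the traveling waves of the system
\begin{equation}\label{sys}
\left\{\begin{aligned}
u_t&=(\sigma(x)u_x)_x+\big(r_1(x)-\kappa_1(x)(u+v)\big)u+\mu_2(x)v-\mu_1(x)u,\\
v_t&=(\sigma(x)v_x)_x+\big(r_2(x)-\kappa_2(x)(u+v)\big)v+\mu_1(x)u-\mu_2(x)v,
\end{aligned}\right.\qquad x\in\R,
\end{equation}
with $L$-periodic coefficients. The unknowns are the densities of two types of a pathogen. The $r_i$ are growth rates, which may change sign, the $\kappa_i>0$ measure competition, and the $\mu_i>0$ are mutation rates. The system governs the infected classes of a two-strain SIS model with constant host density \cite{GM}. It is cooperative at low densities and competitive at high densities, so it has no comparison principle.

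For scalar KPP equations in periodic media, each admissible speed carries exactly one pulsating wave up to time shifts; see Hamel \cite{Ham} and Hamel and Roques \cite{HR}. For systems like \eqref{sys}, a first pulsating wave was built by Alfaro and Griette \cite{AG}. Griette and Matano \cite{GM} proved that right traveling waves exist precisely for $c\geq c_R^*$, where $c^*_R$ is the spreading speed, and found their decay along the leading edge. Girardin and Nadin \cite{GN} obtained existence results for larger systems in space-time periodic media. Uniqueness is proved in \cite[Theorem 2.19]{GM} under the condition $\kappa_{\max}/\kappa_{\min}\leq\mu_{\min}/r_{\max}$, which keeps all waves in the cooperative zone. The general case is left open there.

In the present paper we sharpen the existence theorem of \cite{GM} by counting the waves. We first show that, on an open set of coefficients, a single speed can carry a family of waves of arbitrarily large dimension. This happens at the minimal speed and on an arbitrarily long range of speeds above it. We then prove that all waves faster than an explicit threshold are unique, whatever the competition rates, and that this threshold cannot be lowered.

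Multiple waves of one speed are known for other equations. The closest result is due to Has\'ik, Kopfov\'a, N\'ab\v{e}lkov\'a and Trofimchuk \cite{HKNT}. Following a toy model of Nadin, Rossi, Ryzhik and Perthame \cite{NRRP}, they found three-parameter families of fast waves for a KPP equation with an advanced argument. We borrow from these works the idea that competition exerted from behind leaves the wake undetermined. In \eqref{sys}, however, competition is local and acts only through $u+v$, so the one-sided interaction has to be produced by the medium. Avery, Holzer and Scheel \cite{AHS} gave other reaction-diffusion systems with several pulled fronts of the same speed.

Section \ref{s:main} recalls what we need from \cite{GM} and states the results. Section \ref{s:edge} treats the leading edge and proves uniqueness. Section \ref{s:limit} analyzes a singular limit, which is used in Section \ref{s:family} to construct the families of waves. Section \ref{s:sharp} shows that the threshold is optimal.

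\section{Main results}\label{s:main}

\begin{assumption}\label{as}
All coefficients are continuous and $L$-periodic, $\sigma\in C^1$, and $\sigma,\kappa_i,\mu_i>0$.
\end{assumption}

The set of such coefficients is given the $C^1$ topology for $\sigma$ and the uniform topology for the others. We write $W=(W_1,W_2)=(u,v)$. Throughout, $i\in\{1,2\}$ and $j=3-i$, and inequalities between vectors are componentwise. System \eqref{sys} reads
\[
\partial_tW_i=(\cL W)_i-\kappa_i(W_1+W_2)W_i,\qquad (\cL W)_i:=(\sigma W_{i,x})_x+(r_i-\mu_i)W_i+\mu_jW_j .
\]

\subsection{Principal eigenproblems and known results}

For $\nu\in\R$ there are a unique $k(\nu)\in\R$ and a unique positive $L$-periodic $\Phi^\nu$ with $\Phi^\nu_2(0)=1$ such that $\cL(e^{-\nu x}\Phi^\nu)=k(\nu)e^{-\nu x}\Phi^\nu$. Both are analytic in $\nu$. By \cite[Proposition 2.3]{GM}, $k$ is strictly convex and
\begin{equation}\label{minmax}
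k(\nu)\leq K\quad\text{if }\ \cL(e^{-\nu x}\Phi)\leq Ke^{-\nu x}\Phi\ \text{ for some positive periodic }\Phi .
\end{equation}
As in \cite[Theorem 2.13]{GM}, we work with systems such that
\begin{equation}\label{pos}
k(0)>0\qquad\text{and}\qquad c^*_R:=\min_{\nu>0}\frac{k(\nu)}{\nu}>0 .
\end{equation}
Given $c>0$, put $\xi=x-ct$ and $T=L/c$. We call a function \emph{pulsating} if it is invariant under $(t,x)\mapsto(t+T,x+L)$.

\begin{defn}[Traveling waves]
A \emph{(right) traveling wave} of speed $c$ is a bounded, nonnegative, pulsating entire solution $W$ of \eqref{sys} such that $W\to0$ as $\xi\to+\infty$ and $\liminf_{\xi\to-\infty}W_i>0$ for $i=1,2$.
\end{defn}

The functions $E^\nu:=e^{-\nu\xi}\Phi^\nu(x)$ are pulsating and satisfy $(\partial_t-\cL)E^\nu=(c\nu-k(\nu))E^\nu$. For $c\geq c^*_R$, let $\lambda$ be the smallest positive root of $k(\lambda)=c\lambda$, and set
\[
H:=E^\lambda\quad\text{if }c>c^*_R,\qquad H:=-\partial_\nu E^\nu|_{\nu=\lambda}\quad\text{if }c=c^*_R .
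\]
In both cases $\partial_tH=\cL H$.

\begin{thm}[{\cite[Theorems 2.11, 2.13 and 2.17]{GM}}]\label{thm:GM}
Let Assumption \ref{as} and \eqref{pos} hold.
\begin{enumerate}
\item[\rm(i)] A traveling wave of speed $c$ exists if and only if $c\geq c^*_R$.
\item[\rm(ii)] For each traveling wave there is $\alpha>0$ such that $W_i/H_i\to\alpha$ as $\xi\to+\infty$, for $i=1,2$.
\item[\rm(iii)] If $\min k>0$, every bounded nonnegative nonzero solution satisfies $\liminf_{t\to\infty}\min_{[0,L]}W_i(t,\cdot)>0$.
\end{enumerate}
\end{thm}

A time shift by $s$ multiplies $\alpha$ by $e^{\lambda cs}$. Hence the waves of speed $c$ modulo time shifts are represented by
\[
\cW_c:=\{\text{traveling waves of speed $c$ with }\alpha=1\},
\]
which we equip with the topology of locally uniform convergence. Left waves are obtained by reflecting $x$.

\subsection{Families of traveling waves}

\begin{thm}[Families of arbitrary dimension]\label{thm:dim}
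Let $L>0$, $N\geq1$ and $\Lambda>1$. There is a nonempty open set of coefficients satisfying Assumption \ref{as} and \eqref{pos}, for each of which \eqref{sys} has a positive $L$-periodic steady state $S$ with the following property. For every $c\in[c^*_R,\Lambda c^*_R]$, the set $\cW_c$ contains a compact subset of covering dimension at least $N$, all of whose elements satisfy
\[
W(t,x)-S(x)\to0\quad\text{as }\xi\to-\infty .
\]
This open set contains smooth coefficients with $\sigma\equiv1$ and $\mu_1=\mu_2$ constant.
\end{thm}

In particular there are uncountably many waves of minimal speed. Uniqueness is restored neither by taking generic coefficients nor by prescribing the state behind the front.

\subsection{The threshold for uniqueness}

Let $\sigma_{\max}=\max\sigma$ and
\[
R:=\max_{i,x}\big(r_i-\mu_i+\mu_j\big).
\]
When $\mu_1=\mu_2$, this is just the largest growth rate.

\begin{thm}[Sharp threshold]\label{thm:sharp}\leavevmode
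\begin{enumerate}
\item[\rm(i)] Let Assumption \ref{as} and \eqref{pos} hold. For every $c\geq2\sqrt{\sigma_{\max}R}$ there is exactly one traveling wave of speed $c$ up to time shifts.
\item[\rm(ii)] For every $c\in(0,2)$ there are a period and coefficients satisfying Assumption \ref{as} and \eqref{pos}, with $\sigma\equiv1$, $r_1,r_2\leq1$ and $\mu_1=\mu_2$ constant, for which $\cW_c$ has at least two elements.
\end{enumerate}
\end{thm}

\begin{rem}
By (i), the bounded interval of speeds in Theorem \ref{thm:dim} cannot be replaced by a half-line. By (ii), the constant $2$ in (i) is optimal. The growth rates in our examples change sign. We do not know whether $\cW_c$ is always finite-dimensional, and we make no claim about stability.
\end{rem}

\section{The leading edge and uniqueness of fast waves}\label{s:edge}

\subsection{Upper and lower barriers}

The following barriers are variants of those in \cite{Ham,GM}.

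\begin{lem}\label{lem:barriers}
Assume \eqref{pos} and $c\geq c^*_R$. For each small $\alpha>0$ there are bounded pulsating functions $\underline W$ and $\overline W{}^B$, $B>0$, on $\{\xi\geq0\}$ with the following properties.
\begin{enumerate}
\item[\rm(a)] Both are equivalent to $\alpha H$ as $\xi\to+\infty$. Moreover $\sup|\underline W|=O(\alpha)$, and $\underline W\leq0$ on $\{\xi=0\}$.
\item[\rm(b)] Given $K,\xi_1>0$, for large $B$ we have $\overline W{}^B\geq\max(\underline W,0)$, and $\overline W{}^B_i\geq K$ on $\{0\leq\xi\leq\xi_1\}$.
\item[\rm(c)] For such $B$, let $W$ solve \eqref{sys} with $0\leq W_i\leq K$. If $\underline W\leq W\leq\overline W{}^B$ on $\{\xi\geq0\}$ at $t=0$, then the same holds for all $t\geq0$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $\nu\in(\lambda,2\lambda)$ close to $\lambda$. Then $c\nu-k(\nu)$ is positive if $c>c^*_R$ and negative if $c=c^*_R$. Set
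\begin{align*}
\underline W&=\alpha(H-AE^\nu),&\overline W{}^B&=\alpha H+BE^\nu&&\text{if }c>c^*_R,\\
\underline W&=\alpha(H+E^\nu-AE^\lambda),&\overline W{}^B&=\alpha H+BE^\lambda&&\text{if }c=c^*_R,
\end{align*}
with $A$ so large that $\underline W\leq0$ on $\{\xi=0\}$. Then (a) and (b) hold. Since $(\partial_t-\cL)\overline W{}^B\geq0\geq(\partial_t-\cL)W$, the upper bound in (c) follows from the comparison principle for linear cooperative systems.

On $\{\xi\geq0\}$ we have $(\partial_t-\cL)\underline W\leq-C^{-1}\alpha e^{-\nu\xi}$ and $|\underline W|^2\leq C\alpha^2e^{-\nu\xi}$. So for small $\alpha$, $\underline W$ is a subsolution of \eqref{sys} and $\kappa_i\underline W_i\leq\mu_j$. The difference $D=W-\underline W$ then satisfies
\[
\partial_tD_i\geq(\sigma D_{i,x})_x+\big(r_i-\mu_i-\kappa_i(W_1+W_2+\underline W_i)\big)D_i+(\mu_j-\kappa_i\underline W_i)D_j .
\]
This system is cooperative, so $D\geq0$.
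\end{proof}

\subsection{Proof of uniqueness}

\begin{proof}[Proof of Theorem \ref{thm:sharp}\,(i)]
By \eqref{minmax}, $R\geq k(0)>0$. Put $\nu=\sqrt{R/\sigma_{\max}}$. Let $\psi>0$ be periodic with $(\sigma(e^{-\nu x}\psi)')'=k_\sigma e^{-\nu x}\psi$ for some $k_\sigma\in\R$. Multiplying by $e^{\nu x}\psi$ and integrating over a period gives $k_\sigma\int\psi^2=\int\sigma(\nu^2\psi^2-\psi'^2)$. Using \eqref{minmax} with $\Phi=(\psi,\psi)$, we get
\begin{equation}\label{chain}
k(\nu)\leq k_\sigma+R\leq\sigma_{\max}\nu^2+R\leq c\nu .
\end{equation}
So $c\geq c^*_R$, and $\cW_c\neq\emptyset$. Let $W,\widetilde W\in\cW_c$ and $D=W-\widetilde W$. Then
\[
\partial_tD_i=(\sigma D_{i,x})_x+q_{ii}D_i+q_{ij}D_j,
\]
where $q_{ii}=r_i-\mu_i-\kappa_i(\widetilde W_1+\widetilde W_2+W_i)$ and $q_{ij}=\mu_j-\kappa_iW_i$. Waves are positive, so $q_{ii}+|q_{ij}|<R$.

Let $Z>0$ be a scalar pulsating function on $\{\xi\geq-n\}$ with $Z_t\geq(\sigma Z_x)_x+RZ$. We claim that
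\begin{equation}\label{MP}
|D_i|\leq Z\text{ on }\{\xi=-n\}\ \text{ and }\ D=o(Z)\text{ as }\xi\to+\infty\quad\Longrightarrow\quad|D_i|\leq Z .
\end{equation}
Otherwise $\theta=\max_i\sup|D_i|/Z>1$ is attained at an interior point, where $\pm D_i=\theta Z$. At this point
\[
0\geq(\partial_t-\partial_x\sigma\partial_x)(\theta Z\mp D_i)\geq(R-q_{ii}-|q_{ij}|)\theta Z>0,
\]
which is absurd. Set $Z_n=Ce^{-\nu(\xi+n)}\psi(x)$ with $C\psi>\sup|D|$. By \eqref{chain}, it satisfies the required differential inequality.

\emph{Case 1: $k(\nu)<c\nu$.} Then $c>c^*_R$ and $\lambda<\nu$, and $D=o(e^{-\lambda\xi})$. Fix $\nu'>\nu$ with $k(\nu')<c\nu'$. Suppose that $D=O(e^{-\nu_1\xi})$ for some $\nu_1\geq\lambda$, and let $\nu_2=\min(\nu_1+\lambda,\nu')$. On $\{\xi\geq0\}$ we have $(\partial_t-\cL)D=O(e^{-\lambda\xi}|D|)$, and $k(\nu_2)<c\nu_2$ by convexity. So for large $A$ the functions $P=AE^{\nu_2}\pm D$ satisfy $(\partial_t-\cL)P>0$, are nonnegative on $\{\xi=0\}$, and are $o(e^{-\lambda\xi})$.

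If $\min_iP_i/E^\lambda_i$ had a negative minimum $-\theta$, then $P+\theta E^\lambda\geq0$ would be a strict supersolution with a component vanishing at an interior point. This is impossible, so $D=O(e^{-\nu_2\xi})$. After finitely many steps, $D=O(e^{-\nu'\xi})$. Now \eqref{MP} gives $|D_i|\leq Z_n$.

\emph{Case 2: $k(\nu)=c\nu$.} Equality in \eqref{chain} forces $\sigma$ and $\psi$ to be constant and $c=2\sigma\nu$. The graph of $k$ lies below the parabola $s\mapsto\sigma s^2+R$ and touches it at $\nu$, so $k'(\nu)=c$. Thus $c=c^*_R$, $\lambda=\nu$ and $D=o(\xi e^{-\nu\xi})$. Apply \eqref{MP} to $Z_n+\ep(\xi+n)e^{-\nu\xi}$ and let $\ep\to0$. Again $|D_i|\leq Z_n$.

In both cases, letting $n\to\infty$ gives $D=0$.
\end{proof}

\section{A singular limit problem}\label{s:limit}

We now build a medium in which each type lives on almost isolated patches, so that invasion is slow. The patches of the two types overlap, and each patch inhibits the next one on its right. Perturbations of the steady state are therefore carried to the right, and amplified, faster than the front moves. This will let us prescribe the wake of a wave.

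\subsection{Formulation of the limit problem}

In Sections \ref{s:limit} and \ref{s:family} we take $L=4$; other periods follow by parabolic scaling. Let $\beta=2e^2\cosh4$ and $0\leq\ep<1$. Define $4$-periodic step functions by
\[
s_1=\begin{cases}1&\text{on }(0,2),\\ \beta&\text{on }(2,3),\\ \ep&\text{on }(3,4),\end{cases}\qquad
\chi_1=\begin{cases}1&\text{on }(0,2),\\ 0&\text{on }(2,4),\end{cases}\qquad
s_2=s_1(\cdot-2),\quad\chi_2=\chi_1(\cdot-2).
\]
For $\ep>0$, let $\cO_\ep$ be the set of coefficients satisfying Assumption \ref{as} for which \eqref{sys} has a $4$-periodic steady state $S$ and
\begin{equation}\label{Oep}
\begin{gathered}
|\sigma-1|<\ep,\qquad\mu_i<\ep^2,\qquad\kappa_i<17,\qquad\ep/2<S_i<2\beta,\\
\|\kappa_i-16\chi_i\|_{L^1(0,4)}<\ep,\qquad\|S_i-s_i\|_{L^1(0,4)}<\ep^3 .
\end{gathered}
\end{equation}
This set contains smooth coefficients with $\sigma\equiv1$ and $\mu_1=\mu_2=\ep^2/2$. Indeed, let $S_i$ and $\kappa_i$ be fine mollifications of $s_i$ and $16\chi_i+\ep/8$, and put
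\[
r_i=\mu_i+\kappa_i(S_1+S_2)-(S_i''+\mu_jS_j)/S_i .
\]
Below, all statements about small $\ep$ hold uniformly over $\cO_\ep$.

In the variables $U_i=W_i/S_i$, system \eqref{sys} becomes
\begin{equation}\label{rel}
\partial_tU_i=\cG_iU_i+U_i\big(a_i(1-U_i)+b_i(1-U_j)\big)+m_i(U_j-U_i),
\end{equation}
where
\[
\cG_ip=S_i^{-2}(\sigma S_i^2p')',\qquad a_i=\kappa_iS_i,\qquad b_i=\kappa_iS_j,\qquad m_i=\mu_jS_j/S_i .
\]
By \eqref{Oep}, $a_i,b_i\leq C_0:=34\beta$ and $m_i\leq4\beta\ep$. As $\ep\to0$, the functions $w_i:=S_i^2/s_i^2$ and $1/w_i$ tend to $1$ in $L^1(0,4)$. Also $a_i\to a_i^0$ and $b_i\to b_i^0$ in $L^1(0,4)$, where
\[
a_1^0=16\cdot\mathbf 1_{(0,2)},\qquad b_1^0=16\beta\,\mathbf 1_{(0,1)}\quad\text{on }(0,4),
\]
and $a_2^0,b_2^0$ are the periodic translates by $2$.

Let $\zeta\in\mathbb C$, let $q$ be a bounded $4$-periodic matrix function, and let $f(x+4)=e^{4\zeta}f(x)$. We consider the problem
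\begin{equation}\label{P}
-\cG_ip_i+q_{ii}p_i+q_{ij}p_j=f_i,\qquad p(x+4)=e^{4\zeta}p(x).
\end{equation}
In the corresponding \emph{limit problem}, $\cG_ip_i$ is replaced by $p_i''$ between consecutive integers, and $p_i$ and $s_i^2p_i'$ are required to be continuous, with $\ep=0$.

Call $I_n=[2n,2n+3]$ a \emph{patch} of type $1$ if $n$ is even and of type $2$ if $n$ is odd. In the limit problem, $p_i$ satisfies Neumann conditions at the ends of each patch of type $i$, and $p_i'(2n+2-0)=\beta^2p_i'(2n+2+0)$ inside it. On the gap between two such patches, $a_i^0=b_i^0=0$, and $p_i$ takes its boundary values from the patches. On $I_n$, the coefficient $b_i^0$ is supported in the first third, which is the last third of $I_{n-1}$.

\begin{lem}[Convergence]\label{lem:conv}
There is a determinant $\Delta$, also defined for the limit problem, such that \eqref{P} is uniquely solvable if $\Delta\neq0$, and has a nonzero solution with $f=0$ if $\Delta=0$. It is holomorphic in $\zeta$ if $q$ is. Suppose that $\ep\to0$, that $\zeta$ converges, and that $q,f$ stay bounded and converge in $L^1(0,4)$. Then $\Delta$ tends to the determinant $\Delta_0$ of the limit problem. If $\Delta_0\neq0$, then $p$ tends to the solution of that problem uniformly on $[0,4]$.
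\end{lem}

\begin{proof}
Put $y_i=\sigma w_ip_i'$. Between consecutive integers, \eqref{P} is the first-order system
\[
p_i'=\frac{y_i}{\sigma w_i},\qquad y_i'=w_i(q_{ii}p_i+q_{ij}p_j-f_i).
\]
At $x=1,2,3,4$ the functions $p_i$ and $s_i^2y_i$ must be continuous, the values at $4+0$ being $e^{4\zeta}$ times those at $+0$. These are $16$ linear equations for the $16$ values of $(p,y)$ at the left ends of the four unit intervals. Let $\Delta$ be their determinant. The coefficients of the first-order system converge in $L^1$, so by Gronwall's lemma its solutions with given initial values converge uniformly. Hence the matrix and the right-hand side of the $16$ equations converge to those of the limit problem.
\end{proof}

\subsection{Uniform estimates}

Let $\phi_i$ be the principal Dirichlet eigenfunction of $\cG_i+a_i-Mb_i-m_i$ on $(2i-1,2i)$, where $M:=1+(2+\beta)^2/4$. We normalize it by $\max\phi_i=1$, and extend it by zero to $[0,4]$ and then periodically. Put $\eta=1/C_0$.

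\begin{lem}\label{lem:est}
There are constants $\Gamma\geq2$ and $\delta_0>0$ such that the following holds for small $\ep$.
\begin{enumerate}
\item[\rm(i)] There is a periodic $\overline U$ with $2\leq\overline U_i\leq M$ such that \eqref{rel} preserves the inequalities $0\leq U\leq\overline U$.
\item[\rm(ii)] If a solution with $0\leq U\leq\overline U$ satisfies $U_i(0,\cdot)\geq y\phi_i$ on a cell $[4l,4l+4]$, with $0<y\leq\eta$, then $U_i(t,\cdot)\geq\min(\eta,ye^t)\phi_i$ on this cell for $t\geq0$.
\item[\rm(iii)] There is $\Psi>0$ with $\Psi(x+4)=e^{4\Gamma}\Psi(x)$ and
\[
-\cG_i\Psi_i+\eta a_i\phi_i\Psi_i-(m_i+Mb_i)\Psi_j\geq3\delta_0\Psi_i .
\]
\item[\rm(iv)] Condition \eqref{pos} holds, and $c^*_R\to0$ as $\ep\to0$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $\tilde b_i=(b_i-\beta a_i)_+$, which tends to $0$ in $L^1(0,4)$. Since $U_i(1+\beta-U_i)\leq M-1-U_i$, a nonnegative solution of \eqref{rel} satisfies
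\[
\partial_tU_i\leq\cG_iU_i-(a_i-\tilde b_i)U_i+m_iU_j+(M-1)a_i .
\]
Let $\overline U$ be the periodic function for which the right-hand side vanishes. The limit problem has the unique solution $\overline U_i\equiv M-1$. So Lemma \ref{lem:conv} gives the existence of $\overline U$ and its bounds. Invariance follows by linear comparison.

(ii) On $(2i-1,2i)$ we have $a_i^0=16$ and $b_i^0=0$. Eigenpairs of regular Sturm--Liouville problems depend continuously on the $L^1$ coefficients of the associated first-order system \cite{KZ}. So the eigenvalue of $\phi_i$ tends to $16-\pi^2>6$, and $\phi_i\to|\sin\pi x|$ uniformly on this interval. Now
\[
\partial_tU_i\geq\cG_iU_i+(a_i-Mb_i-m_i)U_i-a_iU_i^2 .
\]
As $a_i\eta\leq1$, the function $\min(\eta,ye^t)\phi_i$ is a subsolution of the corresponding scalar equation.

(iii) We solve the problem with $e^{\Gamma x}$ in place of $3\delta_0\Psi_i$. In the limit, the Neumann operator on a patch has a nonnegative nonzero potential, hence a bounded positive inverse. The coupling term therefore defines a positive operator from $C(I_{n-1})$ to $C(I_n)$, whose norm $C_1$ does not depend on $n$ or $\Gamma$. Take $\Gamma\geq2$ with $e^{2\Gamma}>C_1$. The coupling is then a contraction for the norm $\sup_ne^{-2\Gamma n}\|\cdot\|_{C(I_n)}$. So the limit problem has a unique solution, which is positive on the patches. It is concave, hence positive, on the gaps. By Lemma \ref{lem:conv}, $e^{-\Gamma x}\Psi_i$ lies between two positive constants independent of $\ep$. This gives $\delta_0$.

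(iv) In the variables $U$, the operator $\cL$ acts as $\cG_ip_i+(a_i+b_i-m_i)p_i+m_ip_j$. Testing its eigenvalue equation against $S_i^2\phi_i$ shows that $k(\nu)$ is at least the eigenvalue of $\phi_i$. So $k>6$, and \eqref{pos} holds.

Now fix $\nu>0$ and solve $-\cG_ip_i+p_i-m_ip_j=e^{-\nu x}$ with $\zeta=-\nu$. The limit problem has a unique solution, and it is positive. So $p>0$ for small $\ep$, and \eqref{minmax} gives $k(\nu)\leq1+2C_0$. Thus $\limsup_{\ep\to0}c^*_R\leq(1+2C_0)/\nu$ for every $\nu>0$.
\end{proof}

\subsection{The exponents behind the front}

With $U=\mathbf 1+D$, where $\mathbf 1=(1,1)$, system \eqref{rel} reads $(\partial_t-\mathcal A)D=\mathcal B(D,D)$, where
\[
(\mathcal AD)_i=\cG_iD_i-(a_i+m_i)D_i+(m_i-b_i)D_j,\qquad\mathcal B_i(D,\widetilde D)=-D_i(a_i\widetilde D_i+b_i\widetilde D_j).
\]
A \emph{mode of exponent $\zeta$} is a function $e^{-c\zeta t}p(x)$ with $p(x+4)=e^{4\zeta}p(x)$. It is pulsating and of size $O(e^{\operatorname{Re}\zeta\,\xi})$. On such modes, inverting $\partial_t-\mathcal A$ is problem \eqref{P} with $q_{ii}=a_i+m_i-c\zeta$ and $q_{ij}=b_i-m_i$. Let $\Delta(\zeta)$ be its determinant.

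\begin{lem}\label{lem:zeros}
As $\ep,c\to0$, $\Delta$ converges locally uniformly to an entire function whose zero set is $1+\frac\pi2\mathrm i\mathbb Z$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:conv}, it suffices to solve the homogeneous limit problem with $c=0$. Let $I_n$ have type $i$. On its last third $p_i''=0$, with a Neumann condition at the right end, so $p_i$ equals a constant $z_n$ there. The function $p(x)=p_i(2n+x)$ then satisfies
\[
-p''+16p=-16\beta z_{n-1}\mathbf 1_{(0,1)}\ \text{ on }(0,2),\qquad p'(0)=p'(2)=0 .
\]
This determines $p$. Testing against $\cosh4x$ gives $4p(2)\sinh8=-4\beta z_{n-1}\sinh4$, that is,
\[
z_n=-e^2z_{n-1}.
\]
The values on the gaps are obtained by affine interpolation. So a nonzero solution exists if and only if $e^{4\zeta}=e^4$.
\end{proof}

The number $\Delta(0)$ does not depend on $c$, and it is nonzero for small $\ep$. So the linearization at $S$ is invertible on periodic functions. By the implicit function theorem, $S$ persists under small changes of the coefficients. The inequalities \eqref{Oep} are strict, so \emph{$\cO_\ep$ is open for small $\ep$}.

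\section{Families of waves: proof of Theorem \ref{thm:dim}}\label{s:family}

Let $\mathbb B$ be the closed unit ball of $\R^N$, and let $\delta_1=\min\big(\frac12,\frac{\delta_0}{2C_0}\big)$.

\begin{lem}[Approximate wakes]\label{lem:wake}
There is $c_0\in(0,\delta_0/\Gamma]$ such that, for small $\ep$ and all $c\in(0,c_0]$, there are pulsating functions $Y^\theta$ on $\{\xi\leq0\}$, polynomial in $\theta\in\mathbb B$, with the following properties.
\begin{enumerate}
\item[\rm(a)] $|Y^\theta_i-1|\leq\delta_1e^{0.9\xi}$.
\item[\rm(b)] $Y^\theta$ solves \eqref{rel} up to an error $\mathcal R^\theta=O(e^{\Gamma\xi})$, uniformly in $\theta$.
\item[\rm(c)] If $Y^\theta-Y^{\theta'}=O(e^{\Gamma\xi})$ as $\xi\to-\infty$, then $\theta=\theta'$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix an integer $n_0\geq\Gamma/0.9$. By Lemma \ref{lem:zeros} and Hurwitz's theorem, for small $\ep$ and $c$ the function $\Delta$ has zeros $\zeta_l$ with $|\zeta_l-1-\frac\pi2\mathrm il|<0.1$, for $l=1,\dots,N$. It has no zero in the compact set
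\[
\mathcal Z=\{\operatorname{Re}\zeta\geq1.8,\ |\zeta|\leq n_0(2N+2)\}.
\]
Let $e^{-c\zeta_lt}p^l(x)$ be nonzero modes in the kernel of $\partial_t-\mathcal A$. Define
\[
D^1=\sum_{l=1}^N\theta_l\operatorname{Re}\big(e^{-c\zeta_lt}p^l(x)\big),\qquad(\partial_t-\mathcal A)D^n=\sum_{n'=1}^{n-1}\mathcal B(D^{n'},D^{n-n'})\quad(2\leq n\leq n_0).
\]
By induction, the $n$-th right-hand side is a finite sum of modes whose exponents are sums of $n$ of the numbers $\zeta_l,\bar\zeta_l$. These exponents lie in $\mathcal Z$. So there is a real solution $D^n$ of the same form, polynomial in $\theta$, and $D^n=O(e^{0.9n\xi})$ on $\{\xi\leq0\}$.

Put $Y^\theta=\mathbf 1+\sum_{n\leq n_0}\varrho^nD^n$. Then (a) holds if $\varrho>0$ is small. The error consists of terms $\mathcal B(D^n,D^{n'})$ with $n+n'>n_0$, which gives (b). Under the hypothesis of (c), for each fixed $x$,
\[
\sum_l(\theta_l-\theta_l')\operatorname{Re}\big(e^{-c\zeta_lt}p^l(x)\big)=O(e^{-1.8ct})\quad\text{as }t\to+\infty .
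\]
The $2N$ numbers $\zeta_l,\bar\zeta_l$ are distinct and have real part less than $1.1$. Hence $(\theta_l-\theta'_l)p^l\equiv0$ for every $l$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dim}]
By Lemma \ref{lem:est}\,(iv), we can take $\ep$ so small that the preceding results apply and $\Lambda c^*_R\leq c_0$ throughout $\cO_\ep$. We show that $\cO_\ep$ is the required open set. Fix coefficients in it and $c\in[c^*_R,\Lambda c^*_R]$. Products and quotients with $S$ are componentwise.

\medskip\noindent\textbf{Step 1: an invariant set.}
In Lemma \ref{lem:barriers}, take $\alpha$ so small that $\underline W\leq S$. Choose an integer $n\geq0$ and $y_*\in(0,\eta]$ such that $\underline W(0,\cdot)\geq y_*S$ on $[4n,4n+4]$. Let $\overline W=\overline W{}^B$ correspond to $K=2\beta M$ and $\xi_1=4n+4$. Put $y_l=\min(\eta,y_*e^{(n-l)T})$ for $l\leq n$. Let $X$ be the set of all $U^0\in C(\R)^2$ such that
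\begin{align}
&0\leq U^0\leq\overline U&&\text{on }\R,\label{X1}\\
&\underline W(0,\cdot)\leq SU^0\leq\overline W(0,\cdot)&&\text{on }[0,\infty),\label{X2}\\
&U^0_i\geq y_l\phi_i&&\text{on }[4l,4l+4],\text{ for all }l\leq n.\label{X3}
\end{align}
This set is convex, and closed for locally uniform convergence. It contains the maximum of the lower bounds.

Let $QU^0=U(T,\cdot+4)$, where $U$ solves \eqref{rel} with initial datum $U^0$. Then $Q$ preserves \eqref{X1} and \eqref{X2}, by Lemmas \ref{lem:est}\,(i) and \ref{lem:barriers}. Condition \eqref{X3} for $QU^0$ follows from \eqref{X2} if $l=n$, and from Lemma \ref{lem:est}\,(ii) if $l<n$. So $Q$ maps $X$ to $X$. By parabolic estimates, it is continuous and has relatively compact image.

Choose $l_0<0$ with $y_{l_0}=\eta$, and put $\xi_0=4l_0$. Every solution starting in $X$ satisfies
\begin{equation}\label{perm}
\eta\phi_i\leq U_i\leq M\qquad\text{in }\Omega:=\{0\leq t\leq T,\ \xi\leq\xi_0\}.
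\end{equation}

\medskip\noindent\textbf{Step 2: prescribing the wake.}
Let $Z=Ae^{-c\Gamma t}\Psi(x)$, which is pulsating and comparable to $e^{\Gamma\xi}$. Take $A$ so large that $Z_i\geq M$ on $\{\xi=\xi_0\}$ and $\delta_0Z_i\geq|\mathcal R_i^\theta|$ for all $\theta$. Define
\[
X_\theta=\big\{U^0\in X:\ |U^0_i-Y_i^\theta(0,\cdot)|\leq Z_i(0,\cdot)\text{ on }(-\infty,\xi_0]\big\}.
\]
We claim that $Q(X_\theta)\subset X_\theta$. For $U^0\in X_\theta$, the difference $D=U-Y^\theta$ satisfies
\[
\partial_tD_i-\cG_iD_i-q_{ii}D_i=q_{ij}D_j-\mathcal R_i^\theta,
\]
where
\[
q_{ii}=a_i(1-Y_i^\theta)+b_i(1-Y_j^\theta)-a_iU_i-m_i,\qquad q_{ij}=m_i-b_iU_i .
\]
By \eqref{perm} and Lemma \ref{lem:wake}\,(a), we have $q_{ii}\leq\delta_0-\eta a_i\phi_i$ and $|q_{ij}|\leq m_i+Mb_i$ in $\Omega$. Lemma \ref{lem:est}\,(iii) and $c\Gamma\leq\delta_0$ then give
\[
\partial_tZ_i-\cG_iZ_i-q_{ii}Z_i\geq|q_{ij}|Z_j+|\mathcal R^\theta_i| .
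\]
Since $|q_{ij}|Z_j\pm q_{ij}D_j=q_{ij}^+(Z_j\pm D_j)+q_{ij}^-(Z_j\mp D_j)$, the four bounded functions $Z_i\pm D_i$ form a supersolution of a linear cooperative system. They are nonnegative on the parabolic boundary of $\Omega$, hence in $\Omega$. As $Y^\theta$ and $Z$ are pulsating, the claim follows.

Let $\Pi_\theta U^0$ be obtained by projecting $U^0_i(x)$, for $x\leq\xi_0$, onto the interval of center $Y_i^\theta(0,x)$ and radius $Z_i(0,x)$. Nothing changes at $x=\xi_0$. The new value lies between $U^0_i(x)$ and $Y^\theta_i(0,x)\in[\frac12,\frac32]$, so \eqref{X1}--\eqref{X3} still hold. Thus $\Pi_\theta$ retracts $X$ onto $X_\theta$, continuously in $(U^0,\theta)$. Consider the compact metrizable set
\[
\Sigma=\{(U^0,\theta)\in X\times\mathbb B:\ Q\Pi_\theta U^0=U^0\}.
\]
If $(U^0,\theta)\in\Sigma$, then $U^0\in X_\theta$ and $QU^0=U^0$. So $W=SU$ extends to a pulsating entire solution with
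\[
W_i/H_i\to\alpha\ \text{ as }\xi\to+\infty,\qquad W/S-Y^\theta=O(e^{\Gamma\xi})\ \text{ as }\xi\to-\infty .
\]
It is a traveling wave with limit $S$, and it determines $\theta$ by Lemma \ref{lem:wake}\,(c). After one fixed time shift, we obtain a continuous injection, hence an embedding, of $\Sigma$ into $\cW_c$.

\medskip\noindent\textbf{Step 3: the dimension of $\Sigma$.}
We use an argument of the kind found in \cite{FMP}. Suppose that $\dim\Sigma\leq N-1$. Then every continuous map from a closed subset of $\Sigma$ to the sphere $\partial\mathbb B$ extends to $\Sigma$ \cite[Theorem VI.4]{HW}. So there is a continuous $g:\Sigma\to\partial\mathbb B$ with $g(U^0,\theta)=\theta$ whenever $|\theta|=1$. Extend it to $g:X\times\mathbb B\to\R^N$ by Tietze's theorem. Let $\mathrm{pr}$ be the nearest-point projection onto $\mathbb B$. By the Schauder--Tychonoff theorem, the map
\[
(U^0,\theta)\mapsto\big(Q\Pi_\theta U^0,\ \mathrm{pr}(\theta-g(U^0,\theta))\big)
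\]
has a fixed point in $X\times\mathbb B$. This point lies in $\Sigma$, so $|g|=1$ there. If $|\theta|<1$, the fixed point equation gives $g=0$. If $|\theta|=1$, it gives $\theta=\mathrm{pr}(0)=0$. Both are contradictions, so $\dim\Sigma\geq N$.
\end{proof}

\section{Optimality of the threshold: proof of Theorem \ref{thm:sharp}\,(ii)}\label{s:sharp}

This section is independent of Sections \ref{s:limit} and \ref{s:family}. The medium is homogeneous on most of a long period. Competition acts essentially at two narrow \emph{gates}, one for each type, and each gate is closed by the other type. If gate 1 closes early, too little of type 1 passes to close gate 2, and type 2 reaches the next gate 1 early. If gate 1 closes late, type 1 closes gate 2, and type 2 reaches the next gate 1 late. Each scenario yields a wave. The estimates use the geometric optics scaling of \cite{Fr,ES}, with explicit barriers.

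\subsection{Choice of the coefficients}

Let $P$ and $L$ be large. Let $\rho_1\leq1$ be the continuous $L$-periodic function such that
\[
\rho_1(x)=-100|x-1|\ \text{ for }x\in[0,2],\qquad\rho_1(\tfrac L2+x)=1-P\min(x-\tfrac12,1-x)\ \text{ for }x\in[\tfrac12,1],
\]
which is affine on $[-1,0]$ and $[2,3]$ and equals $1$ on the rest of the period. Put $\rho_2=\rho_1(\cdot+L/2)$. For $\omega\in[1.9,2.1]$, set
\[
p_i=\sqrt{\omega-\rho_i},\qquad\tau_i(x)=\int_0^x\frac{dy}{2p_i(y)},\qquad J=\frac12\int_0^{L/2}(p_2-p_1).
\]
Then $0.23\leq\tau_2(1)\leq0.53$. The quantity $2J-\int_0^1p_2$ is bounded independently of $P,L,\omega$. So we can fix $P$, independently of $L$ and $\omega$, such that
\begin{equation}\label{J}
J\geq1,\qquad\int_0^1p_2\geq J+10 .
\end{equation}
As $L\to\infty$, the ratio $\int_0^Lp_1/(\omega\tau_1(L))$ tends to $2(\omega-1)/\omega$ uniformly in $\omega$. So for large $L$ we can choose $\omega$ to make this ratio equal to $1-L^{-2}$. Then
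\begin{equation}\label{to2}
\omega\to2\qquad\text{and}\qquad\omega L\Big/\int_0^Lp_1\to2\qquad\text{as }L\to\infty .
\end{equation}
Fix a large $L$ and put $d=L^{-2}/100$. We then take $\delta$, $h$ and $\mu$ small, in this order. Constants in $O(\delta)$ and $O(h)$ may depend on $P$ and $L$ only.

The gates are $G_i=[x_i-\delta,x_i+\delta]$, with $x_1=0$ and $x_2=1$. Let $\chi:\R\to[0,1]$ be continuous and $L$-periodic, equal to $1$ on $[-\delta/2,\delta/2]$ and to $0$ outside $G_1+L\mathbb Z$. We consider \eqref{sys} with
\begin{equation}\label{coef}
\sigma=h,\qquad r_i=\rho_i/h,\qquad\mu_1=\mu_2=\mu,\qquad\kappa_1=\chi+\mu,\qquad\kappa_2=\Theta\chi(\cdot-1)+\mu,
\end{equation}
where $\Theta=\exp\big((J+\frac{20}3-d)/h\big)$. Note that $\sigma R=1$. Also $\min k>0$, because $r_1=1/h$ on an interval independent of $h$. In particular \eqref{pos} holds.

\subsection{The linear problem}

The Riccati equation $hq'=q^2-p_i^2$ has a unique positive periodic solution $q_i$. It satisfies $q_i=p_i+O(h)$, since $p_i$ is Lipschitz and $p_i\pm Ch$ are barriers. Put
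\[
T=\frac1\omega\int_0^Lq_1,\qquad c=\frac LT,\qquad\lambda=\frac\omega{ch},\qquad\varsigma=\frac T{\tau_1(L)}=1-L^{-2}+O(h).
\]
With $J_h=\frac12\int_0^{L/2}(q_2-q_1)=J+O(h)$, define
\begin{equation}\label{H}
h\log H_1=\omega t-J_h-\int_0^xq_1,\qquad h\log H_2=\omega t-\int_0^xq_2 .
\end{equation}
Then $\partial_tH=\cL H$ for $\mu=0$. Moreover $H_i=e^{-\lambda\xi}\Phi_i(x)$ with $\Phi$ periodic and $\Phi_2=\Phi_1(\cdot+L/2)$.

Conjugation by $H_i$ turns the $i$-th linear equation at $\mu=0$ into $\mathcal D_iU=0$, where $\mathcal D_i=\partial_t-h\partial_{xx}+2q_i\partial_x$. The function $z_i=e^{t-\varsigma\tau_i(x)}$ is pulsating and comparable to $e^{-\xi/c}$, and
\begin{equation}\label{z}
\mathcal D_iz_i=(1-\varsigma+O(h))z_i\geq\tfrac12L^{-2}z_i .
\end{equation}
Here and below, differential inequalities hold almost everywhere. So for $\mu=0$, where $k$ denotes the common principal eigenvalue of the two decoupled equations, $k(\lambda)=c\lambda$ and $k(\nu)<c\nu$ for $\nu:=\lambda+1/c<2\lambda$.

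For $\mu>0$, simplicity forces each principal eigenvector to satisfy $\Phi_2=\Phi_1(\cdot+L/2)$. We impose the same symmetry at $\mu=0$, so that eigenvalues and eigenvectors are continuous as $\mu\to0$. For small $\mu$, therefore, $k(\nu)<c\nu$ and $c>c^*_R$, and the function $H^\mu$ of Section \ref{s:main} tends to $H^0=H$ locally uniformly.

\begin{lem}\label{lem:S}
There is $C$ such that the following holds for small $\mu\geq0$. Let $V$ be measurable and pulsating, with $0\leq V_i\leq2\Theta(H^\mu_1+H^\mu_2)$. Then the system
\[
\partial_tw_i=(\cL w)_i-V_iw_i
\]
has a unique entire solution $w=\mathcal S_\mu V$ with $(H^\mu-CE^\nu)_+\leq w\leq H^\mu$. It is pulsating. If $\mu_n\to\mu$ and $V^n\to V$ locally weakly-$*$, then $\mathcal S_{\mu_n}V^n\to\mathcal S_\mu V$ locally uniformly.
\end{lem}

\begin{proof}
The system is cooperative, and $H^\mu$ is a supersolution. For large $C$, a component of $H^\mu-CE^\nu$ can be positive only where $\xi\geq0$. There $V_iH_i^\mu\leq C(c\nu-k(\nu))E^\nu_i$, because $\nu<2\lambda$. So the positive part is a generalized subsolution. Solving with datum $H^\mu$ at $t=-n$ and letting $n\to\infty$ gives a solution.

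The difference $D$ of two solutions satisfies $|D_i|\leq CE_i^\nu$, and $(|D_1|,|D_2|)$ is a subsolution for $\partial_t-\cL$. Hence $|D_i|\leq Ce^{-(c\nu-k(\nu))(t-t_0)}E^\nu_i$ for every $t_0<t$, so $D=0$. The other claims follow from uniqueness and local parabolic estimates.
\end{proof}

\subsection{Estimates at the gates}

Let $V$ be as in Lemma \ref{lem:S} with $\mu=0$, and suppose that $V_i=0$ outside $G_i+L\mathbb Z$. We say that gate $i$ is
\begin{itemize}
\item \emph{open until $t_1$} if $V_i\leq6he^t$ on $(-\infty,t_1]\times G_i$;
\item \emph{closed on $[t_0,t_1]$} if $V_i\geq h^{-2}$ for $t\in[t_0,t_1]$ and $|x-x_i|\leq\delta/2$.
\end{itemize}

\begin{lem}\label{lem:gates}
For small $\delta$ and then small $h$, the function $w=\mathcal S_0V$ has the following properties.
\begin{enumerate}
\item[\rm(a)] If gate $1$ is closed on $[d/4,1]$, then $\Theta w_1<h$ on $[-1,1]\times G_2$.
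\item[\rm(b)] If gate $2$ is open until $1$, then $w_2>h^{-2}$ on $[d/4,1]\times G_1$.
\item[\rm(c)] If gate $1$ is open until $d$, then $\Theta w_1>h^{-2}$ on $[0.15,T+1]\times G_2$.
\item[\rm(d)] If gate $2$ is closed on $[0.15,T+1]$, then $w_2<h$ on $[-1,d]\times G_1$.
\end{enumerate}
\end{lem}

\begin{proof}
The ratio $U_i=w_i/H_i\in[0,1]$ satisfies $(\mathcal D_i+V_i)U_i=0$. We begin with three estimates.

\emph{An open gate.} If gate $i$ is open until $t_1\leq1$, then
\begin{equation}\label{open}
U_i\geq1-\bar z,\qquad\bar z:=\exp\big(t-t_1-\varsigma\tau_i(x)+\varsigma\tau_i(x_i+\delta)\big).
\end{equation}
Indeed $\bar z\geq e^{t-t_1}$ on $G_i$. So at each point of the gate, either $\bar z\geq1$ or $V_i\leq\frac12L^{-2}\bar z$. Both functions are pulsating, so \eqref{z} gives $(\mathcal D_i+V_i)\bar z\geq V_i=(\mathcal D_i+V_i)(1-U_i)$ everywhere. By Lemma \ref{lem:S}, $1-U_i\leq C'\bar z$. Comparison gives $1-U_i-\bar z\leq C'e^{-(t-t_0)/(2L^2)}\bar z$ for $t\geq t_0$, and we let $t_0\to-\infty$.

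\emph{A closed gate.} If gate $i$ is closed on $[t_0,t_1]\subset[0,T+1]$, then
\begin{equation}\label{closed}
U_i(t,x_i)\leq2e^{-\omega(t-t_0)/h}\qquad\text{for }t\in[t_0,t_1].
\end{equation}
This follows by comparison on $|x-x_i|\leq\delta/2$ with the supersolution
\[
e^{-\omega(t-t_0)/h}+\frac{\cosh\big(h^{-5/4}(x-x_i)\big)}{\cosh(h^{-5/4}\delta/2)} .
\]

\emph{Transport along a path.} Let $\gamma$ be a path on $[t_0,t_1]\subset[0,T+1]$ with $|\dot\gamma|,|\ddot\gamma|\leq200$. Suppose that $V_i=0$ in the tube $|x-\gamma(t)|\leq2\delta$, and that $h\log w_i\geq y$ in this tube at time $t_0$. Then
\begin{equation}\label{path}
h\log w_i\geq y+A(t)-O(\delta)\ \text{ for }|x-\gamma(t)|\leq\delta,\qquad A(t):=\int_{t_0}^t\Big(\rho_i(\gamma)-\frac{\dot\gamma^2}4\Big).
\end{equation}
To see this, compare $w_i$ in the tube with
\[
\underline w=\exp\Big(\frac1h\Big[y+A(t)-\frac{\dot\gamma}2(x-\gamma)-C\delta(1+t)\Big]\Big)\cos\frac{\pi(x-\gamma)}{4\delta}.
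\]
It is a subsolution for large $C$, because
\[
\frac{h\underline w_t-h^2\underline w_{xx}-\rho_i\underline w}{\underline w}=\rho_i(\gamma)-\rho_i(x)-\frac{\ddot\gamma}2(x-\gamma)-C\delta+\frac{\pi^2h^2}{16\delta^2}\leq0 .
\]

We now prove the four assertions. Note that $\int_0^1\sqrt{-\rho_1}=\int_1^2\sqrt{-\rho_1}=\frac{20}3$.

(a) Let $g(x)=\int_0^x\sqrt{\delta+100(1-y)_+}\,dy$ and
\[
h\log\overline w=\omega d/4-J+2\delta(1+t)-g(x)\qquad\text{on }[d/4,1]\times[0,2].
\]
Since $g'^2\leq\delta-\rho_1$ and $g''$ is bounded, $\overline w$ is a supersolution of the equation for $w_1$. It dominates $w_1$ at $x=0$ by \eqref{closed}. It dominates $H_1$ at $t=d/4$ since $g'\leq p_1$, and at $x=2$ since $\omega-\frac{40}3<-g(2)$. Hence, on $G_2$,
\[
h\log(\Theta w_1)\leq\omega d/4-d+O(\delta)<0 .
\]
For $t\leq d/4$ the same bound follows from $w_1\leq H_1(d/4,\cdot)$.

(b) Since $\tau_2(1)\leq0.53$, \eqref{open} gives $U_2\geq1-e^{-0.4}$ for $t=d/4$ and $|x|\leq2\delta$. Apply \eqref{path} with $\gamma\equiv0$, where $\rho_2=1$. We get $h\log w_2\geq\omega d/4-O(\delta)>0$ on $[d/4,1]\times G_1$.

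(c) By \eqref{open}, $U_1\geq1-e^{-\delta}$ for $t=t_0:=d-\delta$ and $x\in[\delta,5\delta]$. Take $\gamma(t)=1-100(t_*-t)_+^2$, where $t_*\in(t_0,t_0+0.1)$ is defined by $\gamma(t_0)=3\delta$. Then $A(t)=-2\cdot10^4\int_{t_0}^t(t_*-s)_+^2ds\geq-\frac{20}3$, and $\gamma=1$ for $t\geq0.15$. By \eqref{path},
\[
h\log(\Theta w_1)\geq(\omega-1)d-O(\delta)>0\qquad\text{on }[0.15,T+1]\times G_2 .
\]

(d) Let $\tau(x)=(1+L^{-2})(\tau_2(x)-\tau_2(1))$ and
\[
\overline U=2\exp\Big(-\frac{t-0.15-\tau(x)}{hL^2}\Big).
\]
Since $0<\tau'\leq0.6$, we have $hL^2\mathcal D_2\overline U=\big(L^{-2}(1-\tau'^2)+O(h)\big)\overline U\geq0$. By \eqref{closed} and comparison, $U_2\leq\overline U$ on $[0.15,T+1]\times[1,\infty)$. For $x\in G_1$,
\[
\tau(x+L)\leq T+2L^{-2}\tau_2(L)-0.23+O(\delta)\leq T-0.2,
\]
because $\tau_2(L)\leq L$ and $L$ is large. Since $U_2(t,x)=U_2(t+T,x+L)$, we find on $[-1,d]\times G_1$ that
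\[
h\log w_2\leq\omega t-L^{-2}(t+0.05)+O(\delta)\leq\omega d-5d+O(\delta)<0 .
\]

In each case the bound on the exponent is independent of $h$, so the stated inequality holds for small $h$.
\end{proof}

\subsection{Construction of two waves}

\begin{proof}[Proof of Theorem \ref{thm:sharp}\,(ii)]
Consider the continuous pulsating functions $W$ with $0\leq W\leq H^\mu$. Let $X^{\rm I}_\mu$ consist of those that satisfy the conclusions of (a) and (b) of Lemma \ref{lem:gates}, with non-strict inequalities. Define $X^{\rm II}_\mu$ in the same way from (c) and (d). These sets are closed and convex. They are disjoint, since their bounds on $W_2$ conflict on $[d/4,d]\times G_1$. By (b) and (c) with $V=0$, they contain $(0,H_2^\mu)$ and $(H_1^\mu,0)$ respectively, for small $\mu$. Put
\[
\mathcal F_\mu W=\mathcal S_\mu V,\qquad\text{where }V_i=\kappa_i(W_1+W_2).
\]

We claim that $\mathcal F_\mu$ preserves both sets for small $\mu>0$. Take $\mu_n\to0$ and $W^n\in X^{\rm I}_{\mu_n}$. Along a subsequence, the potentials converge locally weakly-$*$ to some $V$, with $V_i=0$ outside $G_i+L\mathbb Z$. By \eqref{J} and \eqref{H},
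\[
V_i\leq he^t\ \text{ on }G_i\text{ for }t\leq-1,\qquad\Theta H_2\leq h\ \text{ on }G_2\text{ for }t\leq1,\qquad H_1\leq h\ \text{ on }G_1\text{ for }t\leq d .
\]
Together with the bounds defining $X^{\rm I}_{\mu_n}$, this shows that for $V$, gate 1 is closed on $[d/4,1]$ and gate 2 is open until $1$. So $\mathcal S_0V$ satisfies the strict inequalities (a) and (b). By Lemma \ref{lem:S}, $\mathcal F_{\mu_n}W^n\in X^{\rm I}_{\mu_n}$ for large $n$. If instead $W^n\in X^{\rm II}_{\mu_n}$, then gate 1 is open until $d$ and gate 2 is closed on $[0.15,T+1]$, and we use (c) and (d). This proves the claim.

Fix such a $\mu>0$. The map $\mathcal F_\mu$ is continuous and has relatively compact image for locally uniform convergence. By the Schauder--Tychonoff theorem, it has a fixed point in each of the two sets.

A fixed point $W$ is a pulsating entire solution of \eqref{sys} with $W_i/H_i^\mu\to1$ as $\xi\to+\infty$. The sum $n=W_1+W_2$ grows at most exponentially and satisfies $n_t\leq hn_{xx}+n(h^{-1}-\mu n)$. Compare it with the solution of the logistic equation that starts from $+\infty$ at time $t_0$, and let $t_0\to-\infty$. This gives $n\leq1/(h\mu)$. By Theorem \ref{thm:GM}\,(iii) and the pulsating relation, $\liminf_{\xi\to-\infty}W_i>0$. Hence $\cW_c$ has at least two elements.

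Finally, let $c_1\in(0,2)$. By \eqref{to2}, we can choose the parameters so that $c>c_1$. With $\vartheta=c_1/c$, the change of variables $W(\vartheta^2ht,\vartheta hx)$ turns \eqref{coef} into a system with $\sigma\equiv1$, growth rates at most $\vartheta^2\leq1$ and equal constant mutation rates. The two waves then have speed $c_1$.
\end{proof}

\end{document}
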